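\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}

\newcommand{\ram}{\vec{r}}
\newcommand{\tr}{\operatorname{tr}}

\title{Oriented Ramsey Numbers of Degenerate Digraphs:\\ Beyond the $\log\log$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The oriented Ramsey number $\ram(H)$ of an acyclic digraph $H$ is the least $N$ for which
  every $N$-vertex tournament contains $H$. If $H$ has $n$ vertices and bounded degeneracy,
  then a theorem of Conlon, Fox, Lee, and Sudakov gives $\ram(H) \leq n^{O(\log n)}$. The
  usual lower bound constructions, which take lexicographic powers of a tournament of
  polynomial size, cannot go beyond $n^{O(\log n/\log\log n)}$. We pass this barrier and show
  that the upper bound is nearly optimal: for every $j$, there are acyclic digraphs of
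  degeneracy $O(j)$ with $\ram(H) \geq n^{\Omega(\log n/\log^{(j)} n)}$, where $\log^{(j)}$ is
  the $j$-fold iterated logarithm. When $H$ may contain directed cycles, and one looks for
  either $H$ or a transitive tournament on $n$ vertices, we obtain the tight answer
  $n^{\Theta(\log n)}$.
\end{abstract}

\section{Introduction}

Every tournament on $2^{n-1}$ vertices has a transitive subtournament on $n$ vertices (see
\cite{EM}), and therefore contains every acyclic digraph of order $n$. So for an acyclic
digraph $H$ one can define the \emph{oriented Ramsey number} $\ram(H)$ as the least $N$ such
that all tournaments on $N$ vertices contain $H$ as a subdigraph. This number can be
exponential when $H$ is dense, and a basic problem is to understand how large it can be when
$H$ is sparse. The standard measure of sparseness is degeneracy. A graph is
\emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier
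neighbors, and a digraph is $d$-degenerate if its underlying graph is.

For undirected graphs, Burr and Erd\H{o}s \cite{BE} conjectured that bounded degeneracy
implies a linear Ramsey number, and this was proved by Lee \cite{L}. Linear bounds also hold
for several families of digraphs, including oriented trees \cite{KMO}, powers of directed
paths \cite{DDF}, and bounded blow-ups of trees \cite{AHL}. However, answering a question of
Buci\'c, Letzter, and Sudakov \cite{BLS}, Fox, He, and Wigderson \cite{FHW} showed that the
oriented analogue of the Burr--Erd\H{o}s conjecture is false. They found acyclic digraphs with
$n$ vertices and maximum degree $\Delta$ for which $\ram(H) \geq n^{\Delta^{2/3-o(1)}}$. In the
other direction, the work of Conlon, Fox, Lee, and Sudakov \cite{CFLS} on ordered Ramsey
numbers implies that every $d$-degenerate acyclic digraph on $n$ vertices satisfies
\begin{equation}
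  \label{eq:upper}
  \ram(H) \leq n^{O(d\log n)}.
\end{equation}
(All logarithms are in base 2.) We study how close \eqref{eq:upper} is to the truth. Our
examples are the following digraphs.

\begin{definition*}
  The digraph $H(M,r)$ has \textbf{branch vertices} $1, \ldots, M$. For every pair
  $A, B \subset \{1, \ldots, M\}$ with $|A| = r$, $|B| = 2r$, and $\max A < \min B$, it has one
  more vertex $w_{A,B}$, with in-neighborhood $A$ and out-neighborhood $B$.
\end{definition*}

This digraph is $3r$-degenerate. It is acyclic, because we can place each $w_{A,B}$ between
$\max A$ and the next branch vertex.

Lexicographic products are the source of the lower bounds in \cite{FHW}, and of those for
ordered matchings in \cite{BCKK, CFLS}. Let us first see what that method gives here. Take a
tournament $R$ on $q$ letters with no transitive subtournament of order $3\log q$. Direct the
edge between two words of length $D$ according to $R$, at the first position where they
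differ. Suppose that this tournament contains $H(M,1)$. If $u \to w \to v$, then $w$ has every
prefix that is common to $u$ and $v$. It follows that the prefixes of a given length which are
shared by two branch vertices are ordered transitively, and so number at most $(3\log q)^D$.
When $D$ is about $\log q/\log\log q$, this forces $M \leq q^{O(1)}$, and one obtains a bound
of the form $n^{\Omega(\log n/\log\log n)}$.

This is the limit of the method. Every tournament on $q$ letters has a transitive
subtournament of order at least $\log q$, so for $q \leq n^{O(1)}$ its powers contain all
acyclic digraphs of order $n$ once they reach size $n^{O(\log n/\log\log n)}$. The same factor
$\log\log n$ appears in the lower bounds of \cite{BCKK, CFLS}. There is also a reason to
suspect that it belongs in the upper bound. The proof of \eqref{eq:upper} follows the
classical argument of Erd\H{o}s and Hajnal \cite{EH}, and for a fixed forbidden induced
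subgraph, Buci\'c, Nguyen, Scott, and Seymour \cite{BNSS} improved that argument by exactly
such a factor.

Our main theorem shows that \eqref{eq:upper} admits no such improvement, even with
$\log\log n$ replaced by any other iterated logarithm. Let $\log^{(j)}$ denote the logarithm
iterated $j$ times, and let $\log^* n$ be the least $j$ with $\log^{(j)} n \leq 1$.

\begin{theorem}
  \label{thm:main}
  There are absolute constants $c, C > 0$ with the following property. For all integers
  $j \geq 2$ and $n$ with $\log^{(j)} n \geq C$, there is a $(6j-9)$-degenerate acyclic
  digraph $H$ on $n$ vertices such that
  \[
    \log \ram(H) \geq \frac{c}{j^{10}} \cdot \frac{(\log n)^2}{\log^{(j)} n}.
  \]
\end{theorem}

Taking $j$ as large as possible gives digraphs of degeneracy $O(\log^* n)$ for which the
exponent in \eqref{eq:upper} is correct up to a power of $\log^* n$. We do not know whether
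the iterated logarithm can be removed entirely when the degeneracy is fixed. It can be removed
in a closely related problem, where $H$ may have directed cycles and one wants either a copy of
$H$ or a transitive tournament on $n$ vertices. There the answer is $n^{\Theta(\log n)}$ for
every fixed $d \geq 9$. We prove this in the appendix, which also contains a proof of
\eqref{eq:upper}.

\vspace{4mm}

Before turning to the proof, we explain how our construction differs from the lexicographic
one. We reverse a sparse set of edges in order to destroy the large transitive subtournaments.
Doing so independently at random would be useless, because the reversed edges would supply
vertices $w_{A,B}$ everywhere. Instead, each word carries a list of symbols, and an edge is
reversed when the appropriate symbols of its ends are adjacent in a graph with small
codegrees. Then in any polynomially large set of words with a common prefix, we can find pairs
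$(u,v)$ such that a vertex without this prefix lies between at most two of them. So the forcing
of prefixes survives, at the price of a larger $r$. One such layer of reversals replaces
$\log\log n$ by $\log\log\log n$, and every further layer adds one more logarithm.

\section{Proof of Theorem \ref{thm:main}}

The proof has three steps. We first construct the tournament and bound its transitive
subtournaments. Next, we show how a few words can force a prefix on any vertex lying between
them. Finally, we prove that a large set of words forces many prefixes at once, and that in a
copy of $H(M,r)$ these prefixes would form a transitive set which is too large.

Throughout, $b$ is a power of two which exceeds a sufficiently large absolute constant. Let
$0 \leq J \leq \log^* b$, and let
\[
  b = \lambda_0 > \lambda_1 > \cdots > \lambda_J \geq 16
\]
be powers of two, with $\lambda_1 \leq \log b$ if $J \geq 1$. Set
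\[
  q = 2^b, \qquad r = 2J+1, \qquad s_i = b/\lambda_i, \qquad p_i = 2^{s_i},
\]
and let $D \leq b$ be a positive multiple of $s_J$. Note that $s_0 = 1$, each $s_i$ divides
the next, $p_i^{\lambda_i} = q$, and $q^{s_i} = p_i^b$. For $i \geq 1$ we have
$p_i \geq 2^{b/\log b}$, which is larger than any fixed power of $b$. We write $\tr(T)$ for
the order of the largest transitive subtournament of $T$, and $[m]$ for $\{1, \ldots, m\}$.

\subsection{Constructing the tournament}
\label{sec:construction}

We call the elements of $[q]$ \emph{letters}, and the elements of $[J]$ \emph{layers}. An
\emph{$i$-window} is a set of positions of the form $\{as_i+1, \ldots, (a+1)s_i\}$. For a word
$x$ and a window $W$, let $x_W$ be the corresponding subword. The construction uses a
tournament $R$ on the letters, and the following three objects for each layer $i$.
\begin{itemize}
\item A coloring $\kappa_i$ of the unordered pairs of letters, with colors from $[p_i]$.
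\item A graph $F_i$ on $[p_i^{100}]$, whose vertices we call \emph{symbols}.
\item A symbol $\sigma_i(x,\alpha)$ for every word $x \in [q]^{s_i}$ and every
  \emph{coordinate} $\alpha \in [s_i] \times [p_i]$.
\end{itemize}
There are at most $p_i^2$ coordinates in layer $i$.

Suppose that two words $x$ and $y$ first differ at position $\ell$, and that $\ell$ is the
$h$-th position of its $i$-window. Then we define the coordinate
\[
  \alpha_i(x,y) = \big(h, \kappa_i(x_\ell, y_\ell)\big).
\]
For $0 \leq t \leq D$, define a tournament $T_t$ on $[q]^t$ as follows. If $x$ and $y$ first
differ at position $\ell$, start by directing $xy$ in the same way as $x_\ell y_\ell$ is
directed in $R$. Then, for each layer $i$, let $W$ be the $i$-window containing $\ell$, and
let $\alpha = \alpha_i(x,y)$. Reverse the edge if $W \subset [t]$ and the symbols
$\sigma_i(x_W,\alpha)$ and $\sigma_i(y_W,\alpha)$ are adjacent in $F_i$. An edge may be
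reversed several times. Our host tournament is $T = T_D$.

A set of letters is \emph{$i$-rainbow} if its pairs have distinct colors under $\kappa_i$. A
set of words is a \emph{star} if they all agree before some position, and are pairwise
different at that position. Property (iii) below is the standard fact that random codes are
list-recoverable, in the sense of \cite{GI}.

\begin{lemma}
  \label{lem:random}
  The objects above can be chosen so that the following hold. In (i)--(iv), $i$ is any layer
  and $p = p_i$.
  \begin{description}
  \item[(i)] Every set of at most $b^6$ letters can be partitioned into $9\lambda_i$ (possibly
    empty) $i$-rainbow sets.
  \item[(ii)] All degrees in $F_i$ are at most $2p^{30}$, and any two distinct symbols have at
    most $5$ common neighbors.
  \item[(iii)] Given a list $\Lambda_\alpha$ of at most $p^{90}$ symbols for each coordinate
    $\alpha$, fewer than $p^{100}$ words $x \in [q]^{s_i}$ satisfy
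    $\sigma_i(x,\alpha) \in \Lambda_\alpha$ for $b$ or more coordinates $\alpha$.
  \item[(iv)] Let $P$ and $Q$ be words of the same length that differ only in their last
    letter, and let $U, V \subset [q]^{s_i}$ consist of words beginning with $P$ and $Q$
    respectively. If $U \cup V$ is transitive in $T_{s_i}$, then
    $\sigma_i(\cdot, \alpha_i(P,Q))$ takes at most $p^{90}$ values on $U$, or at most $p^{90}$
    values on $V$.
  \item[(v)] No $T_t$ contains a transitive star of $3b^2$ words.
  \end{description}
\end{lemma}

\noindent {\bf Proof.}\, Choose $R$ and all values of $\kappa_i$ and $\sigma_i$ uniformly at
random, and put each pair of symbols in $F_i$ with probability $p^{-70}$, all independently.
We show that each property fails with probability $o(1/b)$, which suffices since
$J \leq \log^* b$.

For (i), fix a set of $h \leq b^6$ letters and expose the colors of its pairs one at a time.
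The probability that at least $2\lambda_i h$ of them repeat an earlier color is at most
\[
  (b^{24}/p)^{2\lambda_i h} \leq p^{-3\lambda_i h/2} = q^{-3h/2}.
\]
So with probability $1 - O(q^{-1/2})$, this happens for no such set. Then in any such set at
most $4\lambda_i h$ pairs share their color with another pair of the set, and some letter $a$
lies in at most $8\lambda_i$ of these pairs. Partition the other letters by induction. One of
the $9\lambda_i$ classes is joined to $a$ only by pairs whose colors are unique in the set,
and we add $a$ to that class.

The degree bound in (ii) follows from the Chernoff bound. The expected number of copies of
$K_{2,6}$ in $F_i$ is at most $p^{800} \cdot p^{-840} = p^{-40}$, which gives the second part.

For (iii), fix the lists. A given word hits at least $b$ of them with probability at most
$(p^2)^b (p^{-10})^b = p^{-8b}$, and there are $p^b$ words. Hence the probability that
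$p^{100}$ words do so is at most $p^{-7bp^{100}}$. There are at most
$(p^{100}+1)^{p^{92}} \leq 2^{p^{93}}$ ways to choose the lists, so the union bound applies.

If (iv) fails, we can shrink $U$ and $V$ to sets of size $g = p^{90}/2$ whose $2g$ symbols at
the coordinate $\alpha_i(P,Q)$ are all distinct. Condition on everything except $F_i$, and fix
such sets together with an ordering of their union. The $g^2$ edges between $U$ and $V$ are
governed by distinct pairs of symbols. So they all agree with the ordering with probability at
most $(1-p^{-70})^{g^2} \leq \exp(-p^{110}/4)$. There are at most
$2p^{2gb} \leq \exp(p^{91})$ choices of the sets and the ordering.

For (v), condition on everything except $R$. The edges inside a star are then directed
independently and uniformly. There are at most $2^{b^2}$ words of each length, so with
$h = 3b^2$, the failure probability is at most $D \cdot 2^{b^2 h} \cdot 2^{-\binom{h}{2}}$.
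\hfill $\Box$

\vspace{4mm}

We fix such a choice from now on. The \emph{tree} of a set of words of equal length has all of
their prefixes as nodes, and the children of a node are its one-letter extensions among these
prefixes. Its leaves are the words themselves.

\begin{lemma}
  \label{lem:transitive}
  For $0 \leq i \leq J$, we have $\tr(T_{s_i}) \leq \lambda_i^{30 s_i}$.
\end{lemma}

\noindent {\bf Proof.}\, For $i = 0$, this follows from property (v). Now let $i \geq 1$, and
write $s$, $p$, $\lambda$ for $s_i$, $p_i$, $\lambda_i$. Consider a transitive set $U$ in
$T_s$. By property (v), each node of its tree has fewer than $3b^2$ children. At every node,
use property (i) to split the children into $9\lambda$ classes whose last letters are
$i$-rainbow, and keep one class at random. A leaf survives, along with all of its ancestors,
with probability $(9\lambda)^{-s}$. So there is a set $U' \subset U$ with
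$|U'| \geq (9\lambda)^{-s}|U|$, in whose tree the children of every node are $i$-rainbow. We
work in this tree.

Say that a node $P$ is \emph{narrow} towards its sibling $Q$ if
$\sigma_i(\cdot, \alpha_i(P,Q))$ takes at most $p^{90}$ values on the leaves below $P$. Let
$e(P)$ be the number of siblings towards which $P$ is narrow. By property (iv), of any two
siblings at least one is narrow towards the other. Therefore a node has at most $2a+1$
children with $e(P) \leq a$. If we label the children of each node by $0, 1, 2, \ldots$ in
increasing order of $e$, then the label of $P$ is at most $2e(P)$.

Call a node \emph{big} if it has at least $p^{100}$ leaves below it, and consider the path from
the root to a big node $P^*$. Each pair $(P,Q)$, with $P$ on this path and narrow towards $Q$,
gives a coordinate $\alpha_i(P,Q)$ and a list of at most $p^{90}$ symbols. These coordinates
are distinct, because siblings are $i$-rainbow. Every leaf below $P^*$ hits all of these
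lists. So by property (iii), the sum of $e(P)$ along the path is less than $b$, and the labels
along the path sum to at most $2b$. The labels determine $P^*$, and hence the number of big
nodes at any one depth is at most
\[
  \binom{2b+s}{s} \leq \big(3(2\lambda+1)\big)^s \leq (9\lambda)^s.
\]
Every leaf has a shortest prefix which is not big, and this prefix is either the root or a
child of a big node. Using $\lambda \geq 16$, we conclude that
\[
  |U| \leq (9\lambda)^s \cdot p^{100} \cdot \big(1 + 3b^2 s (9\lambda)^s\big)
  \leq \big(81 \cdot 2^{101} \lambda^2\big)^s \leq \lambda^{30s}.
\]
This proves the lemma. \hfill $\Box$

\subsection{Forcing a prefix}
\label{sec:forcing}

We now compare edges of $T$ with edges between prefixes in $T_t$. Say that layer $i$ is
\emph{open} at $t$ if $s_i$ does not divide $t$. In that case, let $W_i$ be the $i$-window
containing both $t$ and $t+1$. If a layer is open, then so are all higher layers. Let $t'$ be
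the last position of $W_i$ for the lowest open layer $i$, and let $t' = D$ if no layer is open.
Observe that if some layer is open at $t$, then fewer layers are open at $t'$ than at $t$.

A \emph{channel} is a pair $\gamma = (i,\alpha)$, where $i$ is open at $t$ and $\alpha$ is a
coordinate of layer $i$. For a vertex $z$ of $T$, write $\gamma(z) = \sigma_i(z_{W_i},\alpha)$.
Each symbol $a$ defines a \emph{test} in the channel $\gamma$, namely the set of vertices $z$
for which $\gamma(z)$ is adjacent to $a$ in $F_i$.

Let $X \in [q]^t$, and let $P$ be any word which first differs from $X$ at a position
$\ell \leq t$. Define $\Gamma(P,X)$ to be the set of channels $(i,\alpha_i(P,X))$ such that $i$
is open and $\ell \in W_i$. It has at most $J$ members, and depends only on the first $\ell$
letters of $P$ and $X$. The layers which appear in it are exactly those whose window containing
$\ell$ is not a subset of $[t]$. So the definition of our tournaments gives the following.

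\begin{quote}
  $(*)$\, If a vertex $w$ of $T$ does not begin with $X$, then it determines one test in each
  channel of $\Gamma(w,X)$. For any vertex $z$ beginning with $X$, the edge $wz$ is directed
  like the edge of $T_t$ between the prefix of $w$ and $X$, reversed once for each of these
  tests that contains $z$.
\end{quote}

The next lemma finds a few words on which all tests behave simply. Its proof builds an
end-homogeneous sequence in the manner of Erd\H{o}s and Rado \cite{ER}, taking elements
alternately from the two ends of a given order. A set \emph{separates} a pair if it contains
exactly one of its members.

\begin{lemma}
  \label{lem:nested}
  Let $U$ be a linearly ordered set of at least $q^{120r^3}$ vertices of $T$, which have the
  same prefix of length $t$ and distinct prefixes of length $t'$. Then $U$ contains vertices
  \[
    z_1 < z_3 < \cdots < z_{2r-1} < z_{2r} < \cdots < z_4 < z_2,
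  \]
  and there is a set $E$ of at most $r^2 b$ channels, such that:
  \begin{description}
  \item[(a)] every test separates at most two of the pairs
    $\{z_1,z_2\}, \ldots, \{z_{2r-1},z_{2r}\}$;
  \item[(b)] every test in a channel outside $E$ contains at most two of $z_1, \ldots, z_{2r}$.
  \end{description}
\end{lemma}

\noindent {\bf Proof.}\, We construct sets $U = U_1 \supset \cdots \supset U_{2r+1}$ with
$|U_{k+1}| \geq q^{-6r^2}|U_k|$, and vertices $z_k \in U_k$. In particular, every $U_k$ will
have at least $q^{108}$ members.

Suppose that we have $U_k$, and consider a channel $\gamma$ in layer $i$. Its \emph{fibers} are
the sets $\{z : \gamma(z) = a\}$. Call a fiber or test of $\gamma$ \emph{heavy} if it contains
at least $|U_k|/p_i^3$ members of $U_k$, and \emph{light} otherwise. There are at most $p_i^3$
heavy fibers. By property (ii), a vertex lies in at most $2p_i^{30}$ tests of $\gamma$, so there
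are at most $2p_i^{33}$ heavy tests. Let $\Lambda_\gamma$ be the set of values that $\gamma$
takes on its heavy fibers and tests. Then
\[
  |\Lambda_\gamma| \leq p_i^3 + 4p_i^{63} \leq p_i^{90}.
\]
For each open $i$, the subwords $z_{W_i}$ with $z \in U$ are distinct, because $W_i$ contains
$t+1, \ldots, t'$. So by property (iii), all but at most $Jq^{100}$ vertices $z \in U_k$
satisfy $\gamma(z) \in \Lambda_\gamma$ for at most $Jb$ channels. Let $I$ consist of the first
$\lfloor |U_k|/4 \rfloor$ members of $U_k$ if $k$ is odd, and of the last
$\lfloor |U_k|/4 \rfloor$ if $k$ is even. We can then choose $z_k \in I$ so that the set
$E_k = \{\gamma : \gamma(z_k) \in \Lambda_\gamma\}$ has size at most $Jb$.

In each channel $\gamma$, we \emph{mark} the fiber containing $z_k$. We also mark every test
which contains both $z_k$ and some $z_h$ with $h < k$ and $\gamma(z_h) \neq \gamma(z_k)$. By
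property (ii), at most $1 + 5(k-1) \leq 10r$ sets are marked in each channel. Every marked set
contains $z_k$, so the heavy ones belong to channels in $E_k$, and there are at most $10rJb$
of them.

Delete from $U_k$ the set $I$ and all light marked sets. The latter contain at most
$\sum_i 10r p_i^2 \cdot |U_k|/p_i^3 \leq |U_k|/4$ members of $U_k$, so at least half of $U_k$
remains. Classify the remaining vertices according to which heavy marked sets contain them,
and let $U_{k+1}$ be the largest class. Then
\[
  |U_{k+1}| \geq 2^{-1-10rJb}|U_k| \geq q^{-6r^2}|U_k|.
\]
Moreover, if a set marked at step $k$ meets $U_{k+1}$, then it contains $U_{k+1}$ and its
channel is in $E_k$.

The deletion of $I$ at each step ensures that the $z_k$ are ordered as required. Let
$E = E_1 \cup \cdots \cup E_{2r}$, so that $|E| \leq 2rJb \leq r^2b$. A test with at most two of
the $z_k$ satisfies both conclusions, so consider a test $L$, in a channel $\gamma$, which
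contains at least three. Let $h < k$ be the two smallest indices with $z_h, z_k \in L$. If
$\gamma(z_h) = \gamma(z_k)$, then the fiber marked at step $h$ meets $U_{h+1}$. It therefore
contains $U_{h+1}$, and it is a subset of $L$. If $\gamma(z_h) \neq \gamma(z_k)$, then $L$
itself is marked at step $k$. It meets $U_{k+1}$, and so contains $U_{k+1}$. In both cases
$\gamma \in E$, which proves (b), and the chosen vertices in $L$ are exactly
$z_h, z_k, z_{k+1}, \ldots, z_{2r}$. So $L$ can only separate the pairs containing $z_h$ or
$z_k$, which proves (a). \hfill $\Box$

\subsection{Forcing many prefixes}
\label{sec:many}

Let $S$ be a linearly ordered set of vertices of $T$. Call a set $\mathcal{X} \subset [q]^t$
\emph{rigid} if for each $X \in \mathcal{X}$ there are sets $A_X, B_X \subset S$, each
consisting of $r$ words that begin with $X$, such that $\max A_X < \min B_X$ and the following
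hold for all vertices $w$ of $T$.

\begin{description}
\item[(R1)] If $A_X \to w \to B_X$, then $w$ begins with $X$.
\item[(R2)] Let $X, Y \in \mathcal{X}$ be distinct, and suppose that $w$ begins with $X$. If
  $w \to B_Y$, then $X \to Y$ in $T_t$. If $B_Y \to w$, then $Y \to X$ in $T_t$.
\end{description}

Here an arrow to or from a set means that all of the corresponding edges have that direction.

\begin{lemma}
  \label{lem:rigid}
  If $\tau \geq 1$ and $|S| \geq \tau q^{130r^4}$, then for some $t$ there is a rigid subset of
  $[q]^t$ which either has more than $\tau$ members, or is a star with $3b^2$ members.
\end{lemma}

\noindent {\bf Proof.}\, Suppose that there is no such set. Fix $t < D$, and call
$X \in [q]^t$ \emph{spread} if the members of $S$ beginning with $X$ have at least $q^{120r^3}$
different prefixes of length $t'$. Our first goal is to show that at most $\tau q^{2r^2}$ words
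of length $t$ are spread.

For each spread $X$, apply Lemma \ref{lem:nested} to members of $S$ which begin with $X$ and
have distinct prefixes of length $t'$. Let $A_X$ and $B_X$ consist of the resulting $z_k$ with
odd and even indices respectively, and let $E_X$ be the resulting set of channels. If $w$ does
not begin with $X$, then by (a), the tests in $(*)$ together separate at most $2J < r$ of the
pairs. So $w$ is joined in the same direction to both members of some pair, which gives (R1).

Now consider the tree of the spread words. Let $Y$ be a leaf, and let $P$ be a sibling of a
node on the path from the root to $Y$. Say that $Y$ \emph{excuses} $P$ if $\Gamma(P,Y)$ meets
$E_Y$. Suppose that $X \neq Y$ is a leaf, that $Y$ excuses no prefix of $X$, and that $w$ begins
with $X$. Then by (b), the tests which $w$ determines in $\Gamma(w,Y)$ together contain at most
$2J < r$ members of $B_Y$. Applying $(*)$ to any other member of $B_Y$ gives (R2). Hence a set
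of leaves is rigid, provided that none of them excuses a prefix of another.

We claim that every node has fewer than $b^6$ children. Otherwise, by property (i), some node
has at least $b^6/(9\log b)^J \geq b^5$ children whose last letters are $i$-rainbow for every
layer $i$. Choose one leaf $Y$ below each of them. Each channel in $E_Y$ makes $Y$ excuse at
most one of these children, so $Y$ excuses at most $r^2b \leq b^2$ of them. A digraph with
out-degrees at most $b^2$ has an independent set containing a $1/(2b^2+1)$ fraction of its
vertices. So we obtain a rigid star with $3b^2$ members, contrary to our assumption.

Next, we thin out the tree twice. First, for each open layer $i$, each $\ell \in W_i \cap [t]$,
and each node of depth $\ell-1$, split the children of this node into $9\lambda_i$ classes that
are $i$-rainbow, and keep one class at random. A leaf survives with probability at least
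\[
  \prod_{i=1}^J (9\lambda_i)^{-s_i} \geq q^{-J}.
\]
Fix an outcome in which at least this fraction of the leaves survive. In the tree of the
surviving leaves, each channel of $E_Y$ makes $Y$ excuse at most one node. So each leaf excuses
at most $r^2b$ nodes.

Second, select every non-root node of this smaller tree independently with probability $1/2$.
Keep a leaf if all of its nonempty prefixes are selected, and none of the nodes that it excuses
is selected. The leaves that we keep form a rigid set, so there are at most $\tau$ of them.
Each leaf is kept with probability at least $2^{-t-r^2b} \geq q^{-1-r^2}$. Therefore the number
of spread words is at most $\tau q^{J+1+r^2} \leq \tau q^{2r^2}$, as we wanted.

We now show by induction on $h$ that if at most $h$ layers are open at $t$, then at most
$(h+1)\tau q^{2r^2}$ words of length $t$ begin $q^{120r^3(h+1)}$ or more members of $S$. If
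$t = D$, there are no such words. If $t < D$ and no layer is open, then $t' = D$ and all such
words are spread. Otherwise, each such word is either spread, or has an extension of length
$t'$ which begins at least $q^{120r^3h}$ members of $S$. At most $h-1$ layers are open at $t'$,
so by induction there are at most $h\tau q^{2r^2}$ words of the second kind.

Call a word \emph{popular} if it begins at least $q^{120r^4}$ members of $S$. Taking $h = J$, we
see that there are at most $r\tau q^{2r^2}$ popular words of each length. The empty word is
popular, and no word of length $D$ is. So each member of $S$ has a shortest unpopular prefix,
which extends a popular word by one letter. It follows that
\[
  |S| \leq D \cdot r\tau q^{2r^2} \cdot q \cdot q^{120r^4} < \tau q^{130r^4},
\]
a contradiction. \hfill $\Box$

\vspace{4mm}

It remains to choose the parameters. Each window should be as long as possible, subject to the
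layers below it keeping all transitive sets polynomial in $q$.

\vspace{4mm}

\noindent {\bf Proof of Theorem \ref{thm:main}.}\, Let $J = j-2$ and $r = 2J+1$, and let $b$ be
the largest power of two with $800r^5b \leq \log n$. Since $j \leq \log^* n$ and $C$ is large,
we have $\sqrt{\log n} \leq b \leq \log n$. Taking logarithms repeatedly gives
\[
  4 \leq \tfrac{1}{2}\log^{(j)} n \leq \log^{(J+1)} b \leq \log^{(j)} n.
\]
For $0 \leq i \leq J+1$, let $\lambda_i$ be the largest power of two not exceeding
$\log^{(i)} b$, and set $D = s_{J+1} = b/\lambda_{J+1}$. These parameters satisfy our standing
assumptions. Also, $\log \lambda_i \leq 2\lambda_{i+1}$, and so
$\lambda_i^{s_{i+1}} \leq q^2$ for $0 \leq i \leq J$.

We first bound $\tr(T_t)$ for every $t \leq D$. Cut $[t]$ into pieces from left to right, using
as many $J$-windows as possible, then as many $(J-1)$-windows as possible, and so on down to
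$0$-windows. At most $s_{i+1}/s_i$ of the pieces are $i$-windows. Suppose that two words first
differ inside a piece $W$ which is an $i$-window. No window of a higher layer that contains $W$
is a subset of $[t]$. So the edge between the two words is directed like the edge of $T_{s_i}$
between their subwords on $W$. Hence the words of a transitive set that agree before $W$ have
at most $\tr(T_{s_i})$ different subwords on $W$. By Lemma \ref{lem:transitive},
\[
  \tr(T_t) \leq \prod_{i=0}^J \lambda_i^{30s_{i+1}} \leq q^{60(J+1)} \leq q^{60r}.
\]

Let $M = q^{200r^4}$, and suppose that $T$ contains $H(M,r)$. Let $S$ be the set of its branch
vertices, in their natural order. We claim that every rigid set $\mathcal{X} \subset [q]^t$ is
transitive in $T_t$. Indeed, take $X, Y \in \mathcal{X}$ with $\max A_X < \max A_Y$. Then all
of $A_X$ precedes all of $B_X \cup B_Y$, so our copy of $H(M,r)$ has a vertex $w$ with
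$A_X \to w \to B_X \cup B_Y$. By (R1), $w$ begins with $X$, and by (R2), $X \to Y$.

Now Lemma \ref{lem:rigid} with $\tau = q^{60r}$ gives a transitive set in some $T_t$ which
either has more than $q^{60r}$ members, or is a star with $3b^2$ members. The first contradicts
the bound above, and the second contradicts property (v). So $T$ does not contain $H(M,r)$.

This digraph is $3r$-degenerate, where $3r = 6j-9$, and has at most
$M^{4r} = 2^{800r^5b} \leq n$ vertices. Add isolated vertices to obtain a digraph $H$ of order
exactly $n$. Since $r \leq 2j$, we get
\[
  \log \ram(H) > \log |T| = \frac{b^2}{\lambda_{J+1}}
  \geq \frac{(\log n)^2}{(1600r^5)^2 \log^{(j)} n}
  \geq \frac{c}{j^{10}} \cdot \frac{(\log n)^2}{\log^{(j)} n},
\]
as required. \hfill $\Box$

\section{Concluding remarks}

The degeneracy in Theorem \ref{thm:main} grows with $j$ because a vertex can use each open
layer to separate different pairs of branch vertices. Our argument needs all of the layers,
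since it must bound $\tr(T_t)$ for every $t$, and a layer has no effect until its window is
complete. The main question left open is whether some fixed degeneracy already allows
$\ram(H) \geq n^{\Omega(\log n)}$. If it does not, then our theorem shows that no single
iterated logarithm can be saved in \eqref{eq:upper} for all $d$.

The branch vertices of $H(M,r)$ have large degree, so our construction says nothing about
digraphs of bounded maximum degree. It also needs a vertex with at least three neighbors, two
to force its prefix and one to compare that prefix with another. It would be interesting to
know whether $\ram(H)$ is polynomial for all $2$-degenerate acyclic digraphs, or for all planar
ones.

\appendix

\section{Appendix}

For an oriented graph $H$, possibly with directed cycles, let $\ram(H,n)$ be the least $N$ such
that every tournament on $N$ vertices contains $H$ or a transitive subtournament on $n$
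vertices. This is the quantity studied in the Erd\H{o}s--Hajnal problem for tournaments,
except that we allow $H$ to grow with $n$. If $H$ is acyclic and has $n$ vertices, then
$\ram(H,n) = \ram(H)$. Over the larger class, we can determine the exponent up to a constant
factor.

\begin{theorem}
  \label{thm:cyclic}
  For every fixed $d \geq 9$, the maximum of $\ram(H,n)$ over all $d$-degenerate oriented
  graphs $H$ on $n$ vertices is $n^{\Theta(\log n)}$.
\end{theorem}

The upper bound is the greedy embedding argument of \cite{EH, CFLS}, which does not use
acyclicity. It implies \eqref{eq:upper}.

\begin{lemma}
  \label{lem:upper}
  Every $d$-degenerate oriented graph $H$ on $n$ vertices satisfies
  $\ram(H,n) \leq (2n)^{(d+2)\lceil \log n \rceil}$.
\end{lemma}

\noindent {\bf Proof.}\, Consider a tournament with no copy of $H$. We show by induction on
$h \leq \lceil \log n \rceil$ that every set $S$ of at least $(2n)^{(d+2)h}$ vertices contains a
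transitive set of size $2^h$. The case $h = 0$ is trivial.

For $h \geq 1$, give the vertices of $H$ disjoint candidate sets in $S$, each of size
$\lfloor |S|/n \rfloor$. Try to embed them in a degeneracy order. At each step, choose a
candidate for the current vertex which is joined in the correct direction to at least a
$1/(2n)$ fraction of the candidates of each later neighbor, and discard the other candidates of
those neighbors. A candidate set shrinks at most $d$ times, so it always has size at least
$|S|/(2n)^{d+1}$.

This process must get stuck. When it does, there is a candidate set $B$, and a disjoint set $A$
with $|A| \geq |S|/(2n)^{d+2}$, such that for one of the two directions, every vertex of $A$ is
joined in that direction to fewer than $|B|/(2n)$ vertices of $B$. By induction, $A$ contains a
transitive set $A'$ of size $2^{h-1} \leq n$. At least half of $B$ is joined to all of $A'$ in
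the other direction, and by induction this half contains a transitive set $B'$ of size
$2^{h-1}$. Then $A' \cup B'$ is transitive. \hfill $\Box$

\vspace{4mm}

\noindent {\bf Proof of Theorem \ref{thm:cyclic}.}\, For the lower bound, a single layer is
enough. Use the construction of Section \ref{sec:construction} with $J = 1$, $\lambda_1 = 16$,
and $D = s_1 = b/16$, so that $r = 3$. Then $T$ has $2^{b^2/16}$ vertices, and Lemma
\ref{lem:transitive} gives $\tr(T) \leq 16^{30b/16} < q^8$.

Let $M = q^{130 \cdot 3^4}$. Let $H$ have $M$ branch vertices and, for all disjoint sets $A$ and
$B$ of branch vertices with $|A| + |B| = 9$, a vertex with in-neighborhood $A$ and
out-neighborhood $B$. This oriented graph is $9$-degenerate, and has at most $M^{10}$ vertices.

Suppose that $T$ contains $H$, and order the branch vertices arbitrarily. Lemma
\ref{lem:rigid} with $\tau = 1$ gives a rigid set with two distinct members $X$ and $Y$. Our
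copy of $H$ has vertices $w$ and $w'$ such that
\[
  A_X \to w \to B_X \cup B_Y \qquad \text{and} \qquad A_X \cup B_Y \to w' \to B_X.
\]
Both begin with $X$, by (R1). Then (R2) gives both $X \to Y$ and $Y \to X$, which is
impossible.

Given a large $n$, let $b$ be the largest power of two for which $M^{10} \leq n$, and pad $H$
with isolated vertices. Then $b = \Omega(\log n)$ and $\tr(T) < n$, so
$\ram(H,n) > 2^{b^2/16} = n^{\Omega(\log n)}$. \hfill $\Box$

\end{document}
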